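\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\nat{{\mathbb N}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\bs{{\mathbf s}}
\def\bt{{\mathbf t}}
\def\cat{{}^\frown}

\begin{document}
\title{A Short Proof of the Partition Theorem on Schreier Sets of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farmaki and Negrepontis extended the partition theorems of Carlson and of Furstenberg--Katznelson from $k$-tuples of words to Schreier sets of words of any countable order. We give a short proof of their theorem that assumes no partition theorem, not even that of Hales and Jewett. A pair of idempotent ultrafilters selects the colors, and one recursion of length $\omega$, the same for all orders, builds the homogeneous reduction. The only property of the Schreier families that enters is their thinness. The same lemmas give the Nash-Williams type dichotomy for trees of words.
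\end{abstract}

\keywords{Ramsey theory, Schreier sets, words, idempotent ultrafilters}
\subjclass{Primary 05D10; Secondary 54D80}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Farmaki and Negrepontis \cite{FN}. Fix a finite non-empty alphabet $\Sigma$ and a variable $\upsilon\notin\Sigma$. Let $W$ be the set of words over $\Sigma$ and $V$ the set of variable words. A reduction of a sequence $\vec w$ of variable words is formed by substituting a letter or the variable in each term and then joining consecutive terms into blocks. We write $\vec u\prec\vec w$ if $\vec u$ is an infinite reduction of $\vec w$ consisting of variable words. The finite reductions consisting of words, and of variable words, form the sets $RW^{<\omega}(\vec w)$ and $VRW^{<\omega}(\vec w)$. Section~1 has the formal definitions. The classical result is the following.

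\begin{thm}[\textsf{Carlson} \cite{C} for $k=1$, \textsf{Furstenberg--Katznelson} \cite{FK}]\label{classical}
Let $k\in\nat$, and let the $k$-tuples of words and the $k$-tuples of variable words be finitely colored. Every $\vec w\in V^{\nat}$ has a reduction $\vec u\prec\vec w$ such that the $k$-tuples in $RW^{<\omega}(\vec u)$ have one color and the $k$-tuples in $VRW^{<\omega}(\vec u)$ have one color.
\end{thm}

In \cite{FN} the tuples of fixed length give way to sequences whose division into terms is governed by a Schreier family. For finite sets $E,F\subseteq\nat$, let $E<F$ mean that each element of $E$ is smaller than each element of $F$. For families $\B,\C$ of such sets put
\[
\B\oplus\C=\{E\cup F: E\in\B,\ F\in\C,\ E<F\},
\]
and let $\B^{\oplus n}$ be the $n$-fold sum $\B\oplus\dots\oplus\B$.

\begin{defn}[\textsf{The Schreier system}, \cite{F}, \cite{FN}]\label{schreier}
Suppose that each countable limit ordinal $\lambda>0$ is given as the supremum of a strictly increasing sequence $(\lambda(n))_{n\in\nat}$ of successor ordinals. Put
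\begin{itemize}
\item[(1)] $\A_0=\{\emptyset\}$, $\A_1=\{\{n\}:n\in\nat\}$ and $\A_{\zeta+1}=\A_1\oplus\A_\zeta$;
\item[(2)] $\A_{\omega^{\gamma+1}}=\{E\neq\emptyset: E\in(\A_{\omega^\gamma})^{\oplus\min E}\}$;
\item[(3)] $\A_{\omega^\lambda}=\{E\ne\emptyset: E\in\A_{\omega^{\lambda(\min E)}}\}$ for a limit ordinal $\lambda>0$;
\item[(4)] $\A_\xi=(\A_{\omega^{\gamma_k}})^{\oplus m_k}\oplus\dots\oplus(\A_{\omega^{\gamma_0}})^{\oplus m_0}$ for every other limit ordinal $\xi<\omega_1$, where $\xi=\omega^{\gamma_0}m_0+\dots+\omega^{\gamma_k}m_k$ is its Cantor normal form.
\end{itemize}
\end{defn}

A finite sequence of words belongs to the family $W^\xi$ if, in the concatenation of its terms, the starting positions of the terms after the first form a member of $\A_\xi$. The family $V^\xi$ is defined likewise for variable words. The main theorem of \cite{FN} (Theorems A and 2.3 there) is as follows. Its cases $\xi<\omega$ are Theorem~\ref{classical}.

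\begin{thmA}[\cite{FN}]
Let $\xi<\omega_1$, and let $W^\xi$ and $V^\xi$ be finitely colored. For every $\vec w\in V^\nat$ there is $\vec u\prec\vec w$ such that each of the sets $W^\xi\cap RW^{<\omega}(\vec u)$ and $V^\xi\cap VRW^{<\omega}(\vec u)$ is monochromatic.
\end{thmA}

The proof in \cite{FN} assumes the case $k=1$ of Theorem~\ref{classical} and proceeds by transfinite induction. Each step needs a recursion formula for the families $W^\xi$ and $V^\xi$, two diagonal constructions, and another application of the assumed case. Theorem~A can also be extracted from Carlson's infinitary theorem \cite{C}, but this transfers the work to a stronger result. Both routes pass through Carlson's theorem for variable words, whose known proofs use ultrafilters or topological dynamics (see \cite[Section 2.2]{LP}).

We use the ultrafilters directly, and reach every $\xi$ with little more work than is needed for $\xi=0$. There are three short steps. Lemma~\ref{ultra} produces two ultrafilters. Lemma~\ref{color} finds, for each of them, a set of finite sequences that branches along it and carries only one color; this replaces the transfinite induction. Lemma~\ref{diag} constructs a sequence whose finite reductions stay in these two sets; this replaces all the diagonal constructions and all the applications of Carlson's theorem. Beyond the definition of the semigroup of ultrafilters and its immediate properties, nothing is assumed.

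The ingredients have a history. The ultrafilters of Lemma~\ref{ultra} are those of Carlson \cite{C} and Bergelson--Blass--Hindman \cite{BBH}; we rearrange the usual existence proof so that no theory of minimal ideals is needed. Lemma~\ref{color} is a form of the Nash-Williams theorem \cite{NW} for ultrafilter trees, in the line of Louveau \cite{L} and Todorcevic \cite[Chapter 7]{T}. Lemma~\ref{diag} is a variant of the Galvin--Glazer proof of Hindman's theorem (see \cite{HS}). The method closest to ours is the combination of idempotent ultrafilters with ultrafilter trees in \cite{T} and in Avil\'es--Todorcevic \cite{AT}. Our contribution is to cut that method down to an argument with no Ramsey space, no Ellentuck type theorem and no combinatorial forcing, in which one induction hypothesis handles words and variable words together.

Section~3, which is not needed for Theorem~A, derives from the same lemmas the second result announced in the introduction of \cite{FN}. A \emph{tree} is a set of finite sequences closed under initial segments.

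\begin{thmB}[\cite{FN}]
Let $\G\subseteq W^{<\omega}$ be a tree and $\vec w\in V^\nat$. Either $RW^{<\omega}(\vec u)\subseteq\G$ for some $\vec u\prec\vec w$, or there is $\zeta<\omega_1$ such that for every countable $\xi>\zeta$ some $\vec u\prec\vec w$ satisfies $W^\xi\cap RW^{<\omega}(\vec u)\cap\G=\emptyset$. The same holds with $V$ and $VRW$ in place of $W$ and $RW$.
\end{thmB}

In \cite{FN} the ordinal $\zeta$ is moreover specified as a strong Cantor--Bendixson index. We obtain it from a different derivative and do not compare the two.

\section{Terminology and notation}

Let $\nat=\{1,2,\dots\}$ and $\Sigma_\upsilon=\Sigma\cup\{\upsilon\}$. Let $S$ be the semigroup of non-empty finite strings over $\Sigma_\upsilon$ under concatenation, and $|x|$ the length of $x\in S$. Then $V$ consists of the strings in which $\upsilon$ occurs, and $W=S\setminus V$. For $x\in S$ and $\alpha\in\Sigma_\upsilon$, the string $x(\alpha)$ results from writing $\alpha$ for each $\upsilon$ in $x$. In particular $x(\upsilon)=x$, and $x(\alpha)=x$ if $x\in W$.

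For $X\subseteq S$, the finite sequences in $X$, including the empty sequence $\emptyset$, form the set $X^{<\omega}$, and the infinite ones form $X^\nat$. We write $\bs\cat x$ for $\bs$ with the term $x$ appended. A family of finite sequences, or of finite subsets of $\nat$ listed increasingly, is \emph{thin} if none of its members is a proper initial segment of another.

\begin{defn}[\textsf{Reductions}]
Let $\vec w=(w_n)\in V^\nat$ and let $\bs$ be a finite or infinite sequence in $S$. List the symbols of $\bs$ from left to right, running through all its terms, as $\alpha_1,\alpha_2,\dots$. The sequence $\vec w[\bs]$ is obtained by replacing the $j$-th symbol with $w_j(\alpha_j)$ for every $j$, the division into terms being kept. For instance, $\vec w[(a\upsilon,b)]=(w_1(a)w_2,\,w_3(b))$. We put
\[
RW^{<\omega}(\vec w)=\{\vec w[\bs]:\bs\in W^{<\omega}\},\qquad
VRW^{<\omega}(\vec w)=\{\vec w[\bs]:\bs\in V^{<\omega}\},
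\]
and write $\vec u\prec\vec w$ if $\vec u=\vec w[\vec t\,]$ for some $\vec t\in V^\nat$.
\end{defn}

The map $\bs\mapsto\vec w[\bs]$ preserves the number of terms and the initial segment relation, and a term of $\vec w[\bs]$ lies in $V$ exactly when the corresponding term of $\bs$ does. Since $(x(\alpha))(\alpha')=x(\alpha(\alpha'))$, we also have
\begin{equation}\label{assoc}
\vec u[\bs]=\vec w\big[\vec t\,[\bs]\big]\qquad\text{whenever }\vec u=\vec w[\vec t\,],\ \vec t\in V^\nat.
\end{equation}

For a non-empty $\bt=(t_1,\dots,t_n)\in S^{<\omega}$, let $R(\bt)$ be the finite set of sequences obtained by choosing $\alpha_1,\dots,\alpha_n\in\Sigma_\upsilon$, cutting $(t_1(\alpha_1),\dots,t_n(\alpha_n))$ into non-empty blocks of consecutive terms, and concatenating each block. Thus if $\vec t=(t_j)\in V^\nat$ and $\bs$ has $n\geq1$ symbols in all, then $\vec t\,[\bs]\in R(t_1,\dots,t_n)$.

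\begin{defn}[\textsf{Schreier sets of words}]
For a non-empty $\bs=(s_1,\dots,s_l)\in S^{<\omega}$ let $d(\bs)=\{1+|s_1|+\dots+|s_i|:1\le i<l\}$. For $X\in\{W,V\}$ and $\xi<\omega_1$ let
\[
X^\xi=\{\bs\in X^{<\omega}\setminus\{\emptyset\}:d(\bs)\in\A_\xi\}.
\]
These are the families $W^\xi(\Sigma)$ and $W^\xi(\Sigma;\upsilon)$ of \cite{FN}.
\end{defn}

Finally, let $\beta S$ be the compact Hausdorff space of ultrafilters on $S$, with basic clopen sets $\beta A=\{f:A\in f\}$ for $A\subseteq S$. For $f,g\in\beta S$ and $\alpha\in\Sigma_\upsilon$, define ultrafilters $fg$ and $f(\alpha)$ by
\begin{align*}
A\in fg&\iff\{x:\{y:xy\in A\}\in g\}\in f,\\
A\in f(\alpha)&\iff\{x:x(\alpha)\in A\}\in f.
\end{align*}
The following facts are read off from these formulas (cf.\ \cite[Chapter 4]{HS}). The product is associative, and $f\mapsto fg$ is continuous for each $g$. The set $\beta V$ is a two-sided ideal. We have $(fg)(\alpha)=f(\alpha)g(\alpha)$ and $f(\upsilon)=f$. For $a\in\Sigma$ we have $f(a)\in\beta W$ and $(f(a))(\alpha)=f(a)$.

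We need the Ellis--Numakura lemma \cite{E}: \emph{a non-empty closed subsemigroup of $\beta S$ contains an idempotent.} To recall its proof, pass to a minimal non-empty closed subsemigroup $H$ and take $e\in H$. Minimality gives first $He=H$ and then $\{h\in H:he=e\}=H$, so $ee=e$.

\section{The partition theorem on thin and Schreier families}

We prove Theorem~A in the following form, in which no ordinal appears.

\begin{thm}[\textsf{Partition theorem on thin families}]\label{main}
Let $\F_1\subseteq W^{<\omega}$ and $\F_2\subseteq V^{<\omega}$ be thin families with finite colorings $\chi_1$ and $\chi_2$. For every $\vec w\in V^\nat$ there is $\vec u\prec\vec w$ such that $\chi_1$ is constant on $\F_1\cap RW^{<\omega}(\vec u)$ and $\chi_2$ is constant on $\F_2\cap VRW^{<\omega}(\vec u)$.
\end{thm}

The proof rests on three lemmas.

\begin{lem}\label{ultra}
There are $p\in\beta W$ and $q\in\beta V$ such that
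\[
pp=p,\qquad pq=qp=qq=q,\qquad p(a)=q(a)=p\quad(a\in\Sigma).
\]
\end{lem}

\begin{proof}
Call a non-empty closed set $K\subseteq\beta V$ \emph{stable} if $f\cdot g(\alpha)\in K$ for all $f,g\in K$ and $\alpha\in\Sigma_\upsilon$. The set $\beta V$ is stable, so by compactness and Zorn's lemma there is a minimal stable set $K$. Taking $\alpha=\upsilon$ shows that $K$ is a semigroup. Let $e\in K$ be an idempotent.

For $a\in\Sigma$, the set $K\cdot e(a)$ is a non-empty closed subset of $K$. It is stable, because for $f,g\in K$
\[
\big(f\cdot e(a)\big)\cdot\big(g\cdot e(a)\big)(\alpha)=\big(f\cdot e(a)\cdot g(\alpha)\big)\cdot e(a)\in K\cdot e(a).
\]
Hence $e\in K=K\cdot e(a)$. As $e(a)$ is idempotent, it follows that
\[
e\cdot e(a)=e\qquad(a\in\Sigma).
\]
Fix $c\in\Sigma$ and put $p=e(c)\in\beta W$ and $q=pe\in\beta V$. From $pp=p$ and $ep=ee=e$ we get $pq=qp=qq=q$. Finally $p(a)=p$, and $q(a)=e(c)\cdot e(a)=(e\cdot e(a))(c)=p$.
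\end{proof}

Fix such $p$ and $q$. For $f\in\beta S$, call a set $T\subseteq S^{<\omega}$ \emph{$f$-branching} if $\{x:\bs\cat x\in T\}\in f$ for every $\bs\in T$. Any union of $f$-branching sets is $f$-branching.

\begin{lem}\label{color}
Let $X\in f\in\beta S$, let $\F\subseteq X^{<\omega}$ be thin, and let $\chi:\F\to\{1,\dots,r\}$. There is an $f$-branching set $T\subseteq X^{<\omega}$ such that $\emptyset\in T$ and $\chi$ is constant on $T\cap\F$.
\end{lem}

\begin{proof}
For $1\le i\le r$ let $T_i$ be the largest $f$-branching subset of $X^{<\omega}$ with $T_i\cap\F\subseteq\chi^{-1}(i)$, that is, the union of all such sets. Put $T_0=X^{<\omega}\setminus(T_1\cup\dots\cup T_r)$.

If $\bs\in\F$, then $\bs$ and its extensions in $X^{<\omega}$ form an $f$-branching set, which by thinness meets $\F$ only in $\bs$. So $\bs\in T_{\chi(\bs)}$. Thus $T_0\cap\F=\emptyset$.

Let $\bs\in T_0$. If $\{x:\bs\cat x\in T_i\}\in f$ for some $i\ge1$, then $T_i\cup\{\bs\}$ contradicts the maximality of $T_i$. Since $f$ is an ultrafilter containing $X$, we conclude that $\{x:\bs\cat x\in T_0\}\in f$. So $T_0$ is $f$-branching too. Let $T$ be one of the sets $T_0,\dots,T_r$ that contains $\emptyset$.
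\end{proof}

We say that a property $P$ holds for \emph{almost all} $x$ if $\{x\in S:P(x)\}$ belongs to both $p$ and $q$. Such properties are closed under finite conjunctions, and each of them holds for some $x\in V$. By Lemma~\ref{ultra}, the set $\{p,q\}$ is closed under substitutions and products. Therefore, if $P(x)$ holds for almost all $x$, then
\begin{itemize}
\item[(a)] for almost all $x$, $P(x(\alpha))$ holds for every $\alpha\in\Sigma_\upsilon$;
\item[(b)] for almost all $x$, $P(xy)$ holds for almost all $y$.
\end{itemize}

\begin{lem}\label{diag}
Let $T_1\subseteq W^{<\omega}$ be $p$-branching and $T_2\subseteq V^{<\omega}$ be $q$-branching, with $\emptyset\in T_1\cap T_2$. There is $\vec t\in V^\nat$ such that $RW^{<\omega}(\vec t\,)\subseteq T_1$ and $VRW^{<\omega}(\vec t\,)\subseteq T_2$.
\end{lem}

\begin{proof}
Let $M$ be the set of finite sequences having both a term in $W$ and a term in $V$, and put $T=T_1\cup T_2\cup M$. Then $T$ is $p$-branching: $T_1$ is so, and any $\bs\in T\setminus T_1$ has a term in $V$, whence $\bs\cat x\in M$ for all $x\in W$. Symmetrically, $T$ is $q$-branching. So by (a),
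\begin{equation}\label{branch}
\text{if $\bs\in T$, then for almost all $y$:}\quad \bs\cat y(\alpha)\in T\ \text{ for every }\alpha\in\Sigma_\upsilon.
\end{equation}

Call $\bt\in V^{<\omega}$ \emph{good} if $R(\bt\cat x)\subseteq T$ for almost all $x$. The empty sequence is good by \eqref{branch}. We claim that for every good $\bt$ there is $x\in V$ such that $R(\bt\cat x)\subseteq T$ and $\bt\cat x$ is good.

Apply (b) to the property $R(\bt\cat z)\subseteq T$ of $z$, and then apply (a) in each of the two variables. This shows that almost all $x$ satisfy the following condition:
\begin{equation}\label{joined}
\text{for almost all $y$:}\quad R\big(\bt\cat(x(\alpha)y(\alpha'))\big)\subseteq T\ \text{ for all }\alpha,\alpha'\in\Sigma_\upsilon.
\end{equation}
Choose $x\in V$ satisfying both \eqref{joined} and $R(\bt\cat x)\subseteq T$. Since $R(\bt\cat x)$ is finite, \eqref{branch} gives
\begin{equation}\label{cut}
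\text{for almost all $y$:}\quad \bs\cat y(\alpha)\in T\ \text{ for all }\bs\in R(\bt\cat x),\ \alpha\in\Sigma_\upsilon.
\end{equation}
In forming a member of $R(\bt\cat x\cat y)$, the last two terms are either put in the same block or separated by a cut. The first case is covered by \eqref{joined} and the second by \eqref{cut}. So $\bt\cat x$ is good, as claimed.

Iterating the claim yields $\vec t=(t_n)\in V^\nat$ with $R(t_1,\dots,t_n)\subseteq T$ for every $n$. Hence $RW^{<\omega}(\vec t\,)\subseteq T\cap W^{<\omega}=T_1$ and $VRW^{<\omega}(\vec t\,)\subseteq T\cap V^{<\omega}=T_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $i=1,2$ the family $\F_i'=\{\bs\in S^{<\omega}:\vec w[\bs]\in\F_i\}$ is thin, and we color it by $\bs\mapsto\chi_i(\vec w[\bs])$. Lemma~\ref{color} gives a $p$-branching $T_1\subseteq W^{<\omega}$ and a $q$-branching $T_2\subseteq V^{<\omega}$, both containing $\emptyset$, such that each $T_i\cap\F_i'$ is monochromatic. Take $\vec t$ from Lemma~\ref{diag} and put $\vec u=\vec w[\vec t\,]$. By \eqref{assoc}, each member of $\F_1\cap RW^{<\omega}(\vec u)$ equals $\vec w[\bs]$ for some $\bs\in T_1\cap\F_1'$, and each member of $\F_2\cap VRW^{<\omega}(\vec u)$ equals $\vec w[\bs]$ for some $\bs\in T_2\cap\F_2'$.
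\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{main} it is enough to verify the known fact that $W^\xi$ and $V^\xi$ are thin. If a non-empty $\bs$ is a proper initial segment of $\bt$, then $d(\bs)$ is a proper initial segment of $d(\bt)$. So we need only see that $\A_\xi$ is thin.

The families $\A_0$ and $\A_1$ are thin, and Definition~\ref{schreier} generates all the others by the operations $\B\oplus\C$ and $\{E\ne\emptyset:E\in\B_{\min E}\}$. Both preserve thinness. For the first, let $E\cup F$ be an initial segment of $E'\cup F'$, where $E,E'\in\B$, $F,F'\in\C$, $E<F$ and $E'<F'$. One of $E,E'$ is an initial segment of the other, so $E=E'$, and then likewise $F=F'$. For the second, a set and its non-empty initial segments have the same minimum.
\end{proof}

The relative version, Theorem 2.6 of \cite{FN}, is another instance of Theorem~\ref{main}. For $\vec w_0\in V^\nat$ let $RW^\xi(\vec w_0)$ and $VRW^\xi(\vec w_0)$ be the images of $W^\xi$ and $V^\xi$ under $\bs\mapsto\vec w_0[\bs]$.

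\begin{cor}
Let $\xi<\omega_1$, and let $RW^\xi(\vec w_0)$ and $VRW^\xi(\vec w_0)$ be finitely colored. For every $\vec w\prec\vec w_0$ there is $\vec u\prec\vec w$ such that each of the sets $RW^\xi(\vec w_0)\cap RW^{<\omega}(\vec u)$ and $VRW^\xi(\vec w_0)\cap VRW^{<\omega}(\vec u)$ is monochromatic.
\end{cor}

\begin{proof}
Each term of $\vec w_0$ contains $\upsilon$, so $\bs$ can be recovered from $\vec w_0[\bs]$ by reading from left to right. The proper initial segments of $\vec w_0[\bs]$ are the images of those of $\bs$. Hence images of thin families are thin, and Theorem~\ref{main} applies.
\end{proof}

\section{The Nash-Williams type theorem for trees of words}

Theorem~B depends on the size of $\A_\xi$ as well as on its thinness. We quote one fact about sets of integers.

\begin{prop}[{\cite[Proposition 1.7]{F}}]\label{uniform}
For $0<\eta<\omega_1$ there are ordinals $\eta_n<\eta$, $n\in\nat$, such that for every finite $E>\{n\}$,
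\[
\{n\}\cup E\in\A_\eta\iff E\in\A_{\eta_n}.
\]
If $\eta$ is a successor, each $\eta_n$ is its predecessor. If $\eta$ is a limit, $(\eta_n)$ increases strictly to $\eta$.
\end{prop}

\begin{proof}[Proof of Theorem B]
Let $(X,f)$ be $(W,p)$ or $(V,q)$, and let $\G\subseteq X^{<\omega}$ be a tree. We shall apply Lemma~\ref{diag} to a single $f$-branching set, taking the other to be all of $V^{<\omega}$ or $W^{<\omega}$. The ultrafilter $f$ is non-principal, since $ff=f$ and $S$ has no idempotent.

Let $G$ be the tree $\{\bs\in X^{<\omega}:\vec w[\bs]\in\G\}$, and define a decreasing transfinite sequence by
\[
G_\eta=\big\{\bs\in G:\{x:\bs\cat x\in G_\theta\}\in f\text{ for every }\theta<\eta\big\}.
\]
As $G$ is countable, $G_\zeta=G_{\zeta+1}$ for some $\zeta<\omega_1$, and then $G_\zeta$ is $f$-branching. If $\emptyset\in G_\zeta$, Lemma~\ref{diag} and \eqref{assoc} give the first alternative.

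Suppose that $\emptyset\notin G_\zeta$, and let $\zeta\le\xi<\omega_1$. Color the thin family $\F=\{\bs\in X^{<\omega}:\vec w[\bs]\in X^\xi\}$ according to membership in $G$, and take $T$ from Lemma~\ref{color}. If $T\cap\F$ is disjoint from $G$, then Lemma~\ref{diag} and \eqref{assoc} give the required $\vec u$. It remains to exclude the case $T\cap\F\subseteq G$, which we now assume.

For $\bs\in X^{<\omega}$, the set $D(\bs)=d(\vec w[\bs\cat x])$ does not depend on $x$. We have $D(\emptyset)=\emptyset$ and $D(\bs\cat x)=D(\bs)\cup\{n\}$, where $n=n(\bs,x)$ exceeds both $|x|$ and every element of $D(\bs)$. Say that $\bs$ has \emph{order} $\eta$ if, for every finite $E>D(\bs)$,
\[
D(\bs)\cup E\in\A_\xi\iff E\in\A_\eta.
\]
We show by induction on $\eta$ that every $\bs\in T$ of order $\eta$ lies in $G_\eta$.

If $\eta=0$, then $D(\bs)\in\A_\xi$, so $\bs\cat x\in\F$ for all $x\in X$. One of these sequences lies in $T$, hence in $G$, and so $\bs\in G=G_0$.

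If $\eta>0$, then $\bs\cat x$ has order $\eta_{n(\bs,x)}$ by Proposition~\ref{uniform}. By the induction hypothesis, $\bs\cat x\in G_{\eta_{n(\bs,x)}}$ whenever $\bs\cat x\in T$, and the set of such $x$ belongs to $f$. In particular $\bs\in G$. Given $\theta<\eta$, we have $\eta_{n(\bs,x)}\ge\theta$ for all but finitely many $x$, so $\{x:\bs\cat x\in G_\theta\}\in f$. Thus $\bs\in G_\eta$.

The empty sequence lies in $T$ and has order $\xi$. Therefore $\emptyset\in G_\xi\subseteq G_\zeta$, a contradiction.
\end{proof}

\end{document}
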